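\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Kr}{\mathbf{Kr}}
\newcommand{\POr}{\mathbf{POr}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\pto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}

\title{The Representation Problem for S4 Modal Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghilardi and Marqu\`es embedded every small modal category in a category of relational sets over a graph, and left open the $S4$ case, in which the graph is replaced by a category. We settle this case: a small modal category, Boolean or not, embeds in relational presheaves exactly when it satisfies the loop contraction scheme. The $S4$ axioms do not suffice, and no finite list of first-order axioms describes the representable categories. The same is true for embeddings in powers of the category of topological spaces. In contrast, we give finite axiomatizations of the Boolean modal categories that embed in powers of Kripke frames and of preorders. We also remove the Boolean hypothesis from the representation theorem with quotients.
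\end{abstract}

\maketitle

\section{Introduction}

In propositional modal logic, the passage from $K$ to $S4$ costs very little. Every modal algebra embeds in the powerset algebra of a Kripke frame, and if its operator is a closure operator the frame can be taken to be a preorder, hence a topological space \cite{JT,MT}. One may ask how much of this survives when quantifiers are added.

The \emph{modal categories} of Ghilardi and Marqu\`es \cite{GM1} give the question a precise form. They are logical categories in which a possibility operator acts on subspaces and commutes with substitution only up to an inequality. The main theorem of \cite{GM1} embeds every small modal category in a category $\Rel^\G$, whose objects assign a set to each vertex of a graph $\G$ and a counterpart relation to each edge. The natural semantics for $S4$ replaces $\G$ by a category $\C$ and requires the relations to compose laxly. These are the \emph{relational presheaves} of Ghilardi and Meloni \cite{GMe}, who proved completeness for first-order theories. Their result does not cover sorts that must be interpreted as subspaces, and its extension to modal categories is posed as a problem in \cite[\S 8]{GM1}.

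The closest work is a second paper of Ghilardi and Marqu\`es \cite{GM2}, which deals with topological spaces. It shows that a small Boolean modal category embeds in a power of $\Top$ iff it satisfies $S4$, a \emph{product independence} axiom, and an infinite scheme called \emph{loop contraction}. (An earlier topological completeness theorem, for a different language, is due to Sgro \cite{Sgro}.) The scheme is shown there to be derivable when all the maps in it are total. We know of no earlier example separating it from the other axioms in general.

We prove that loop contraction alone characterizes the small modal categories that embed in relational presheaves (Theorem~\ref{thm:main}). Neither negation nor product independence is needed, and $\C$ can be a forest. The idea of controlling composites of relations by loops comes from \cite{GM2}, whose spaces are colimits of laxly composing sequences of relations.

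One would of course prefer to have $S4$ in place of an infinite scheme. We show that this is impossible. The obstruction is associativity: a composite of counterpart relations has to be enlarged in order to respect subspaces, the result depends on the bracketing, and a single arrow of $\C$ must accommodate all bracketings at once. For each $n\geq 3$ we build a modal category in which this can be done for fewer than $n$ factors, but not for $n$ (Theorem~\ref{thm:En}). The examples are Boolean and satisfy product independence. It follows, as in Monk's theorem on relation algebras \cite{Monk}, that representability is \emph{not finitely axiomatizable}, either for relational presheaves or for topological spaces (Theorem~\ref{thm:nfa}). Thus the infinite scheme of \cite{GM2} cannot be avoided.

Two further questions about the theorem of \cite{GM1} have positive answers. First, in the Boolean case, finitely many axioms tell us when it is enough to use a single world with a single relation, so that the semantics reduces to Kripke frames or preorders (Theorems~\ref{thm:kr} and~\ref{thm:por}). Second, the embedding in $\Rel^\G$ can always be made to preserve quotients (Theorem~\ref{thm:quot}); in \cite{GM1} this is proved for Boolean categories only.

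Section~\ref{sec:back} collects the facts that we use from \cite{GM1}. Loops are introduced in Section~\ref{sec:loops}, the representation theorem is proved in Section~\ref{sec:rep}, and the counterexamples are built in Section~\ref{sec:indep}. Section~\ref{sec:frames} treats Kripke frames and preorders, and Section~\ref{sec:quot} treats quotients. Section~\ref{sec:concl} lists what remains open.

\textbf{Notations.} Relations and paths are composed from left to right. Lattices are bounded. For subobjects $S$ of $X$ and $T$ of $Y$, we write $S\times T$ for $\pi_X^*S\wedge\pi_Y^*T$. Section numbers in \cite{GM1,GM2} refer to the arXiv versions.

\section{Background on Modal Categories}\label{sec:back}

The material in this section is taken from \cite[\S\S 2--5]{GM1}.

\begin{definition}
A \emph{modal category} is a category $\E$ with finite limits and a pullback-stable orthogonal factorization system $(\mathcal E,\M)$, where $\M$ consists of monomorphisms and contains the regular ones. The $\M$-subobjects of each $X$ must form a distributive lattice $\Sub(X)$, and the pullback maps $f^*$ must be lattice homomorphisms. Each $\Sub(X)$ carries an operator $\Diamond$ preserving finite joins, such that
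\[
\Diamond f^*S\leq f^*\Diamond S \quad\text{(\emph{continuity})},\qquad
\Diamond S=m^*\Diamond\exists_m S
\]
for all arrows $f$ and all $m\in\M$. Here $\exists_f$ is the left adjoint of $f^*$.
\end{definition}

We call the arrows of $\M$ \emph{embeddings} and those of $\mathcal E$ \emph{surjections}. A \emph{partial map} $f:X\pto Y$ is an arrow to $Y$ from an $\M$-subobject of $X$. We say that $\E$ is \emph{Boolean} if every $\Sub(X)$ is. The following two conditions will be used often:
\begin{gather}
S\leq\Diamond S=\Diamond\Diamond S,\tag{S4}\\
\Diamond S\times\Diamond T\leq\Diamond(S\times T).\tag{PI}
\end{gather}

A \emph{modal functor} preserves finite limits, embeddings, surjections, finite joins and $\Diamond$. We call it a \emph{representation} if it is $\M$-conservative, that is, injective on every $\Sub(X)$. A representation reflects inequalities between subobjects. A modal category is \emph{saturated} if every monic surjection $h$ satisfying
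\begin{equation}\label{eq:open}
(h\times 1_Z)^*\Diamond S\leq\Diamond(h\times 1_Z)^*S\qquad\text{for all $Z$ and $S$}
\end{equation}
is invertible. Every representation of a saturated category is conservative in the usual sense.

Let $\G$ be a graph. An object $X$ of $\Rel^\G$ consists of a set $X_\alpha$ for each vertex and a relation $X_k\subseteq X_\alpha\times X_\beta$ for each edge $k:\alpha\to\beta$. Arrows are families of functions preserving the relations. Finite limits are pointwise, surjections are pointwise onto, and subobjects are families of subsets with the induced relations. An element $a\in X_\alpha$ lies in $\Diamond S$ iff $(a,b)\in X_k$ for some $k:\alpha\to\beta$ and $b\in S_\beta$.

If $\C$ is a small category, the \emph{relational presheaves} on $\C$ are the objects over its underlying graph for which $X_{1_\alpha}$ is reflexive and $X_kX_l\subseteq X_{kl}$. They form a full modal subcategory $\Rel^\C$. The graph with one vertex and one edge gives the category $\Kr$ of Kripke frames and relation-preserving maps. The terminal category gives the category $\POr$ of preorders. Finally, $\Top$ is a modal category, with subspaces as subobjects and closure as $\Diamond$.

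Now let $\E$ be small. A \emph{model} is a functor $M:\E\to\mathbf{Set}$ preserving finite limits, embeddings, surjections and finite joins. We write $a\models S$ when $a\in M(X)$ lies in the subset determined by $S\in\Sub(X)$. Models are the structures satisfying a first-order theory with a (possibly empty) sort for each object, a function symbol for each arrow and a predicate for each subobject. So we may use compactness, elementary chains and saturated models \cite{CK}. Models \emph{separate subobjects}: if $S\not\leq T$, some element of some model satisfies $S$ and not $T$.

A \emph{modal transformation} $R:M\to N$ is a family of relations $R_X\subseteq M(X)\times N(X)$ such that:
\begin{itemize}
\item if $a_iRb_i$ for $1\leq i\leq r$, where $r\geq0$, then $(a_1,\dots,a_r)R(b_1,\dots,b_r)$;
\item if $aRb$ and a partial map $f$ is defined at $a$ and $b$, then $f(a)Rf(b)$;
\item if $aRb$ and $b\models S$, then $a\models\Diamond S$.
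\end{itemize}
Call a set $P$ of pairs $(a,b)\in M(X)\times N(X)$, with $X$ varying, \emph{compatible} if $\bar b\models S$ implies $\bar a\models\Diamond S$ for every finite, possibly empty, list $(\bar a,\bar b)$ of pairs from $P$. By continuity, it is enough to check lists without repetitions.

\begin{lemma}[{\cite[\S 4]{GM1}}]\label{lem:gen}
If $P$ is compatible, the pairs $(f(\bar a),f(\bar b))$, where $(\bar a,\bar b)$ is a finite list from $P$ and $f$ is a partial map defined at $\bar a$ and $\bar b$, form a modal transformation $\langle P\rangle$ containing $P$.
\end{lemma}

\begin{theorem}[{\cite[\S 4]{GM1}}]\label{thm:GM1}
Let $\G$ be a graph whose vertices are models of $\E$ and whose edges are modal transformations. Suppose that the vertices separate subobjects, and that whenever $a\models\Diamond S$ in a vertex $M$, there are an edge $R:M\to N$ and $b\models S$ with $aRb$. Then evaluation is a representation $\E\to\Rel^\G$. Such a graph exists for every small modal category.
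\end{theorem}

\section{Loops}\label{sec:loops}

A \emph{relation} from $X$ to $Y$ in a modal category is an element $\rho\in\Sub(X\times Y)$. It acts on $S\in\Sub(Y)$ by $\rho S=\exists_{\pi_X}(\rho\wedge\pi_Y^*S)$. We write $\rho\sigma$, $\rho\times\sigma$, $\rho^\circ$ and $1_X$ for composites, products, converses and identities, and we identify a partial map with its graph. Thus $fS$ is an inverse image and $f^\circ S$ a direct image; in \cite{GM2} the convention is the opposite one.

The \emph{acceptable loops} of \cite[\S 3.2]{GM2} are the composable sequences $w=(R_1,\dots,R_n)$ of relations, leading from an object back to itself, that are generated as follows:
\begin{enumerate}[({A}1)]
\item the empty sequence on any object is acceptable;
\item an identity may be inserted anywhere;
\item two sequences on the same object may be concatenated;
\item from $w$ on $X$ and $f:X\pto Y$ one may form $(f^\circ,w,f)$ on $Y$;
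\item two sequences of the same length may be multiplied entrywise.
\end{enumerate}
The \emph{loop contraction} scheme requires, for all acceptable loops, that
\begin{equation}
\Diamond R_1\Diamond R_2\cdots\Diamond R_nS\leq\Diamond S.\tag{LC}
\end{equation}

\begin{theorem}[{\cite[\S\S 3--4]{GM2}}]\label{thm:GM2}
$\Top$ satisfies {\rm(S4)}, {\rm(PI)} and {\rm(LC)}. Conversely, every small Boolean modal category satisfying these axioms has a representation in a power of $\Top$.
\end{theorem}

We need to count the diamonds in (LC) accurately, so we use a variant in which (A4) does not create new ones.

\begin{definition}\label{def:loop}
A \emph{loop of degree $n$ on $X$} is a sequence $\lambda=(\rho_0,\dots,\rho_n)$, with $\rho_j$ a relation from $X_j$ to $X_{j+1}$ and $X_0=X_{n+1}=X$, generated by the following rules.
\begin{enumerate}[(a)]
\item $(1_X)$ and $(1_X,1_X)$ are loops on $X$.
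\item If $\lambda$ and $\mu=(\sigma_0,\dots,\sigma_m)$ are loops on $X$, so is
\[\lambda\mu=(\rho_0,\dots,\rho_{n-1},\rho_n\sigma_0,\sigma_1,\dots,\sigma_m).\]
\item If $\lambda$ and $\mu$ are loops of the same degree on $X$ and $Y$, their entrywise product $\lambda\times\mu$ is a loop on $X\times Y$.
\item If $\lambda$ is a loop on $X$ and $f:X\pto Y$, then $\lambda^f=(f^\circ\rho_0,\rho_1,\dots,\rho_nf)$ is a loop on $Y$. For $n=0$ this means $(f^\circ\rho_0f)$.
\end{enumerate}
Put $\lambda S=\rho_0\Diamond\rho_1\cdots\Diamond\rho_nS$. The axiom $(\mathrm L_n)$ says that $\lambda S\leq\Diamond S$ for all loops $\lambda$ of degree $n$ and all $S$.
\end{definition}

Let $\delta_X^n$ be the loop of degree $n$ whose entries are all $1_X$. The loops $\delta^0_X$ and $\delta^2_X$ show that $(\mathrm L_0)$ and $(\mathrm L_2)$ imply (S4).

\begin{lemma}\label{lem:compare}
A modal category satisfies {\rm(LC)} iff it satisfies $(\mathrm L_n)$ for all $n\geq0$.
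\end{lemma}

\begin{proof}
For the `if' part, we show that $(1_X,R_1,\dots,R_n)$ is a loop whenever $(R_1,\dots,R_n)$ is acceptable. Rules (A1), (A3) and (A5) correspond to (a), (b) and (c). For (A2), loops are closed under inserting an identity between two consecutive entries, by induction on Definition~\ref{def:loop}, and under appending one, by (b). For (A4), if $\lambda=(1_X,R_1,\dots,R_n)$, then
\[(1_Y,f^\circ,R_1,\dots,R_n,f)=\delta^1_Y\,(\lambda\delta^1_X)^f.\]

For the converse, we claim that for each loop $(\rho_0,\dots,\rho_n)$ there is an acceptable loop that can be cut into $n+1$ nonempty blocks with composites $\rho_0,\dots,\rho_n$. This is clear for (a). For (b), use (A3) and merge the two adjacent blocks. For (c), use (A2) to give corresponding blocks equal lengths, and then (A5). For (d), use (A4). Now (LC) for the empty sequence gives $S\leq\Diamond S$, so inserting diamonds can only increase $\lambda S$. Hence $(\mathrm L_n)$ follows from (LC).
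\end{proof}

Let $\Phi:\E\to\Rel^\G$ be a modal functor. Let $p=(k_1,\dots,k_n)$ be a path through the vertices $\alpha_0,\dots,\alpha_n$; for $n=0$ this is just a vertex. A loop $\lambda$ of degree $n$ on $X$ determines the composite relation
\[
\lambda_p=\Phi(\rho_0)_{\alpha_0}\;\Phi(X_1)_{k_1}\;\Phi(\rho_1)_{\alpha_1}\cdots\Phi(X_n)_{k_n}\;\Phi(\rho_n)_{\alpha_n}
\]
from $\Phi(X)_{\alpha_0}$ to $\Phi(X)_{\alpha_n}$. Since $\Phi$ is modal, for $a\in\Phi(X)_\alpha$ we have
\begin{equation}\label{eq:sem}
a\in\Phi(\lambda S)\iff a\,\lambda_p\,b\text{ for some path $p$ from $\alpha$ and some }b\in\Phi(S).
\end{equation}
Directly from the definitions, we also have
\begin{equation}\label{eq:rules}
\begin{gathered}
(\lambda\mu)_{pq}=\lambda_p\,\mu_q,\qquad(\lambda\times\mu)_p=\lambda_p\times\mu_p,\\
(\lambda^f)_p=\{(f(a),f(b))\mid a\,\lambda_p\,b\text{ and $f$ is defined at $a$ and $b$}\}.
\end{gathered}
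\end{equation}

A \emph{filling} of $p$ is a family of edges $k_{ij}:\alpha_i\to\alpha_j$, for $0\leq i\leq j\leq n$, with $k_{j-1,j}=k_j$, such that for every $X$ in $\E$ the relations $\Phi(X)_{k_{ii}}$ are reflexive and
\[\Phi(X)_{k_{ij}}\,\Phi(X)_{k_{jl}}\subseteq\Phi(X)_{k_{il}}\qquad(i\leq j\leq l).\]

\begin{lemma}\label{lem:fill}
If $\Phi$ is a representation and every path of length $n$ has a filling, then $\E$ satisfies $(\mathrm L_n)$.
\end{lemma}

\begin{proof}
Fix a path and a filling. We claim that $\lambda_{(k_{i+1},\dots,k_j)}\subseteq\Phi(X)_{k_{ij}}$ for every loop $\lambda$ of degree $j-i$ on $X$. Argue by induction, using \eqref{eq:rules}. Cases (a) and (b) are the conditions on a filling. Case (c) holds because $\Phi$ preserves products. Case (d) holds because the domain of $\Phi(f)$ carries the induced relations and $\Phi(f)$ preserves them. Taking $i=0$ and $j=n$, we get $\Phi(\lambda S)\leq\Phi(\Diamond S)$ from \eqref{eq:sem}.
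\end{proof}

\begin{remark}\label{rem:S4}
For small $\E$, (S4) is equivalent to the conjunction of $(\mathrm L_0)$, $(\mathrm L_1)$ and $(\mathrm L_2)$. Indeed, take $\G$ as in Theorem~\ref{thm:GM1} and add all modal transformations between its vertices. Under (S4), diagonals are modal transformations and every composite $RR'$ is compatible. So diagonals and the edges $\langle RR'\rangle$ fill all paths of length at most two.
\end{remark}

\section{The Representation Theorem}\label{sec:rep}

A \emph{forest} is a poset in which the elements below any given one form a finite chain.

\begin{theorem}\label{thm:main}
For a small modal category $\E$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\E$ has a representation in $\Rel^\C$ for some small category $\C$;
\item $\E$ has a representation in $\Rel^{\mathbf P}$ for some forest $\mathbf P$;
\item $\E$ satisfies {\rm(LC)}.
\end{enumerate}
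If $\E$ is saturated, these representations are conservative.
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (i) is trivial. Under (i), every path in the underlying graph of $\C$ is filled by the composites of its segments. Lemmas~\ref{lem:fill} and~\ref{lem:compare} then give (iii).

Assume (iii), so that all the $(\mathrm L_n)$ hold. Take any representation $\Phi:\E\to\Rel^\G$, as provided by Theorem~\ref{thm:GM1}, and let $\C$ be the free category on $\G$. For a vertex $\alpha$ and a path $p$ of length $n$, put
\[
\Psi(X)_\alpha=\Phi(X)_\alpha,\qquad
\Psi(X)_p=\bigcup\{\lambda_p\mid\lambda\text{ a loop of degree $n$ on }X\}.
\]
On arrows, let $\Psi$ agree with $\Phi$. We use \eqref{eq:rules} throughout.

{\bf $\Psi$ is a functor to $\Rel^\C$.} The loop $(1_X)$ makes $\Psi(X)_p$ reflexive when $p$ is empty. Rule (b) gives $\Psi(X)_p\Psi(X)_q\subseteq\Psi(X)_{pq}$. By rule (d), every partial map of $\E$, and in particular every arrow, preserves the relations $\Psi(-)_p$.

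{\bf $\Psi$ preserves the coherent structure.} If $m$ is an embedding, then $m^\circ$ is a partial map. So $\Psi(m)$ reflects the relations and is an embedding. Surjections and joins depend only on the underlying sets, and are preserved because $\Phi$ preserves them. Equalizers are embeddings and are preserved on underlying sets, so they are preserved. The loops $\delta^n_1$ show that $\Psi(1)$ is terminal. Rule (c) gives $\Psi(X)_p\times\Psi(Y)_p\subseteq\Psi(X\times Y)_p$, and the projections give the reverse inclusion.

{\bf $\Psi$ preserves $\Diamond$.} Suppose that $a\in\Phi(\Diamond S)$. Then $a$ is related to an element of $\Phi(S)$ by some $\Phi(X)_k$, and $\Phi(X)_k=(\delta^1_X)_{(k)}\subseteq\Psi(X)_{(k)}$. So $a\in\Diamond\Psi(S)$. Conversely, if $a\in\Diamond\Psi(S)$, then $a\,\lambda_p\,b$ for some $\lambda$, $p$ and $b\in\Phi(S)$. By \eqref{eq:sem} and $(\mathrm L_n)$, we have $a\in\Phi(\lambda S)\leq\Phi(\Diamond S)$.

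Since $\Psi$ and $\Phi$ agree on subobjects, $\Psi$ is a representation. Finally, let $\mathbf P$ be the forest of paths of $\G$, ordered by extension. Define $u:\mathbf P\to\C$ by sending a path to its last vertex and $p\leq pq$ to $q$. Restriction along $u$ preserves the coherent structure, which is pointwise. It preserves $\Diamond$, because every arrow out of $u(p)$ is the image of an arrow out of $p$. It is injective on subobjects, because $u$ is onto on objects. Composing it with $\Psi$ gives (ii). The last assertion was recalled in Section~\ref{sec:back}.
\end{proof}

Combining this with Theorem~\ref{thm:GM2}, we can compare the two $S4$ semantics.

\begin{corollary}\label{cor:top}
A small modal category with a representation in a power of $\Top$ has one in relational presheaves. For Boolean categories satisfying {\rm(PI)}, the converse holds too.
\end{corollary}

\section{Independence of the Loop Axioms}\label{sec:indep}

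We now show that the axioms $(\mathrm L_n)$ give a new condition in every degree beyond the range of Remark~\ref{rem:S4}.

\begin{theorem}\label{thm:En}
For every $n\geq3$ there is a countable saturated Boolean modal category $\E_n$ which satisfies {\rm(PI)} and $(\mathrm L_m)$ for all $m<n$, but not $(\mathrm L_n)$.
\end{theorem}

The construction starts from a tree in which each node is the limit of its children. We take several partial copies of it. We then forbid one thing: the roots of all the middle copies may not move to a common leaf simultaneously.

\subsection{The construction}

Fix $n\geq3$. Let $\TT$ be the tree of sequences of natural numbers of length at most $n$, with root $\eps$. Its \emph{leaves} are the nodes $t$ of length $|t|=n$. Let $\Gamma$ be the automorphism group of this rooted tree. A \emph{subtree} is a nonempty prefix-closed set $F\subseteq\TT$. Write $r_F(t)$ for the longest prefix of $t$ in $F$. Then
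\begin{equation}\label{eq:retract}
r_F(r_{F'}(t))=r_{F\cap F'}(t).
\end{equation}

Let $\G_n$ be the graph with one vertex, whose edges are the pairs $k=(F,\phi)$ consisting of a subtree $F$ and a function $\phi$ from the leaves to $\{1,\dots,n-1\}$. To each \emph{colour} $c\in\{0,\dots,n\}$ we assign a set of levels:
\[
\Lambda_0=\{0,\dots,n-1\},\qquad \Lambda_c=\{0,c,n\}\ \ (0<c<n),\qquad \Lambda_n=\{1,\dots,n\}.
\]
Put $U_c=\{(c,t)\mid |t|\in\Lambda_c\}$ and $U=\bigcup_cU_c$. We make $U$ an object of $\Rel^{\G_n}$. Elements of different colours are never related, and for $k=(F,\phi)$ we put $(c,s)\to_k(c,t)$ iff
\begin{enumerate}[(U1)]
\item $s=r_F(t)$, and
\item if $s=\eps$ and $t$ is a leaf, then $c\neq\phi(t)$.
\end{enumerate}
The group $\Gamma$ acts on $U$, preserving colours, and on edges by $\gamma(F,\phi)=(\gamma F,\phi\circ\gamma^{-1})$. We have $x\to_ky$ iff $\gamma x\to_{\gamma k}\gamma y$.

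The objects of $\E_n$ are the $\Gamma$-invariant subsets of the finite powers of $U$, with the induced relations. Its arrows are the $\Gamma$-equivariant functions preserving every $\to_k$. Embeddings and surjections are those of $\Rel^{\G_n}$.

Finite limits, images and diagonal fillers are computed as in $\Rel^{\G_n}$, and $\Sub(X)$ is the Boolean algebra of invariant subsets of $X$. This algebra is closed under $\Diamond$, because $\Gamma$ permutes the edges. So $\E_n$ is a Boolean modal category, and the forgetful functor to $\Rel^{\G_n}$ is a representation.

The orbit of a tuple is determined by its colours, the lengths of its nodes, and the lengths of their pairwise longest common prefixes. So every power of $U$ has finitely many orbits, and $\E_n$ is countable. The four lemmas below complete the proof of Theorem~\ref{thm:En}.

\subsection{The loop axioms}

\begin{lemma}
$\E_n$ does not satisfy $(\mathrm L_n)$.
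\end{lemma}

\begin{proof}
For $0<i<n$, changing the colour to $i$ defines partial maps
\[
f_i:U_0\pto U_i\ \text{ on levels $0$ and $i$},\qquad g_i:U_n\pto U_i\ \text{ on levels $i$ and $n$}.
\]
They preserve the relations, because neither domain contains both the root and a leaf. Form the loops of degree $n$
\[
\lambda_i=(\delta^i_{U_0})^{f_i}\,(\delta^{n-i}_{U_n})^{g_i},\qquad\lambda=\lambda_1\times\dots\times\lambda_{n-1}.
\]
In $U_1\times\dots\times U_{n-1}$, let $\hat t=((1,t),\dots,(n-1,t))$ when $t$ is the root or a leaf. Let $S$ be the invariant set of all $\hat t$ with $t$ a leaf.

Fix a leaf $t$, with prefixes $\eps=t_0,\dots,t_n=t$. Let $k_j$ be any edge with subtree $\{t_0,\dots,t_{j-1}\}$, and let $p=(k_1,\dots,k_n)$. Then $(0,t_{j-1})\to_{k_j}(0,t_j)$ for $j<n$, and $(n,t_{j-1})\to_{k_j}(n,t_j)$ for $j>1$. Changing colour at $t_i$, we see that $(\lambda_i)_p$ relates $(i,\eps)$ to $(i,t)$. Hence $\hat\eps\in\lambda S$.

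On the other hand, for any edge $k=(F,\phi)$ and any leaf $t$, the coordinate of colour $\phi(t)$ prevents $\hat\eps\to_k\hat t$. So $\hat\eps\notin\Diamond S$.
\end{proof}

\begin{lemma}
$\E_n$ satisfies $(\mathrm L_m)$ for every $m<n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fill}, it suffices to fill a path $k_h=(F_h,\phi_h)$, $1\leq h\leq m$. The conditions on a filling pass to powers and to subobjects, so we need only check them on $U$.

For an interval $I=\{i+1,\dots,j\}$ we define an edge $k_{ij}=k_I=(F_I,\phi_I)$. If $I$ is empty, take $F_I=\TT$ and any $\phi_I$; then $\to_{k_I}$ is the identity relation. Otherwise, take $F_I=\bigcap_{h\in I}F_h$. Given a leaf $t$, put $d_h=|r_{F_h}(t)|$. If no $h\in I$ has $d_h=0$, put $\phi_I(t)=\phi_j(t)$. Otherwise let $e$ be the last such index, let
\[D=\{d_h\mid h\in I,\ h>e\}\setminus\{n\},\]
and put
\[
\phi_I(t)=\begin{cases}\phi_e(t)&\text{if }D=\emptyset,\\ \min\bigl(\{1,\dots,n-1\}\setminus D\bigr)&\text{otherwise.}\end{cases}
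\]
The minimum exists because $|D|\leq m-1\leq n-2$. Notice that $k_{\{h\}}=k_h$.

Suppose that $I$ is a nonempty interval $I_1$ followed by a nonempty interval $I_2$, and that
\[(c,u)\to_{k_{I_1}}(c,s)\to_{k_{I_2}}(c,t).\]
We must show $(c,u)\to_{k_I}(c,t)$. Condition (U1) follows from \eqref{eq:retract}. For (U2), assume that $u=\eps$ and that $t$ is a leaf. Then $0<c<n$, the index $e$ exists, and $|s|=\min_{h\in I_2}d_h$ belongs to $\{0,c,n\}$. There are three cases.
\begin{itemize}
\item If $|s|=0$, then $e\in I_2$. So $I$ and $I_2$ have the same $e$ and $D$, and $\phi_I(t)=\phi_{I_2}(t)\neq c$.
\item If $|s|=n$, then $s=t$ and $d_h=n$ on $I_2$. So $I$ and $I_1$ have the same $e$ and $D$, and $\phi_I(t)=\phi_{I_1}(t)\neq c$.
\item If $|s|=c$, then all of $I_2$ lies after $e$. So $c\in D$, and $\phi_I(t)\neq c$.\qedhere
\end{itemize}
\end{proof}

\subsection{Product independence and saturation}

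For a tuple $a$ in $U$, let $[a]$ be the least subtree containing its nodes. It is finite.

\begin{lemma}
$\E_n$ satisfies {\rm(PI)}.
\end{lemma}

\begin{proof}
Let $a\to_{(F,\phi)}b\in S$ and $a'\to_{(F',\phi')}b'\in S'$. Since $[a]\subseteq F$, equation \eqref{eq:retract} allows us to assume that $F=[a]$. Likewise we may assume $F'=[a']$. Put $H=F\cup F'$.

Call a node of $[b]\setminus F$ whose parent lies in $F$ an \emph{exit} of $b$. Define the exits of $b'$ in the same way, using $F'$. Every node other than a leaf has infinitely many children. So some $\gamma\in\Gamma$ fixes $F$ pointwise and moves all exits of $b$ out of $H$. Replace $b$ and $\phi$ by $\gamma b$ and $\phi\circ\gamma^{-1}$; this is allowed because $S$ is invariant. In the same way, arrange that the exits of $b'$ lie outside $H$ and differ from those of $b$.

Now $r_H$ agrees with $r_F$ on the nodes of $b$, and with $r_{F'}$ on those of $b'$. The leaves $t$ of $b$ with $r_F(t)=\eps$ are distinct from the leaves $t'$ of $b'$ with $r_{F'}(t')=\eps$, because they extend distinct exits of length one. Choose $\psi$ agreeing with $\phi$ on the former and with $\phi'$ on the latter. Then $(a,a')\to_{(H,\psi)}(b,b')\in S\times S'$.
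\end{proof}

\begin{lemma}
$\E_n$ is saturated.
\end{lemma}

\begin{proof}
Let $h:X\to Y$ be a monic surjection satisfying \eqref{eq:open}. It is an equivariant bijection; let $g$ be its inverse function. Given $a\to_kb$ in $Y$, with $k=(F,\phi)$, we must show $g(a)\to_kg(b)$. Every automorphism fixing $[b]$ pointwise fixes $g(b)$. Since any node outside $[b]$ is moved by such an automorphism, the nodes of $g(b)$ lie in $[b]$.

Let $z,w\in U^l$ be tuples whose pairs of corresponding coordinates list all the instances $(c,s)\to_k(c,t)$ with $t\in[b]$. There are finitely many of them. Apply \eqref{eq:open} to the orbit of $(b,w)$ in $Y\times U^l$. We obtain $\gamma\in\Gamma$ and $k'=(F',\phi')$ with
\[(g(a),z)\to_{k'}(\gamma g(b),\gamma w).\]

Every $t\in[b]$ occurs in $w$. If $t$ is not a leaf, it occurs with colour $0$. If it is a leaf and $r_F(t)\neq\eps$, it occurs with colour $n$. In the remaining case it occurs with every colour in the nonempty set $\{1,\dots,n-1\}\setminus\{\phi(t)\}$. Hence $r_{F'}(\gamma t)=r_F(t)$ in all cases, and $\phi'(\gamma t)=\phi(t)$ in the last one. So, for $t\in[b]$, the relation $(c,u)\to_{k'}(c,\gamma t)$ implies $(c,u)\to_k(c,t)$. Applying this to each coordinate gives $g(a)\to_kg(b)$.
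\end{proof}

\subsection{Consequences}

\begin{corollary}
There is a countable saturated Boolean modal category satisfying {\rm(S4)} and {\rm(PI)} which has no representation in any $\Rel^\C$, nor in any power of $\Top$.
\end{corollary}

\begin{proof}
Take $\E_3$, and apply Lemma~\ref{lem:compare}, Theorem~\ref{thm:main} and Corollary~\ref{cor:top}.
\end{proof}

Regard a small modal category as a first-order structure. The language is that of categories, with a predicate for $\M$ and a binary predicate saying that one embedding represents $\Diamond$ of another. Being a modal category, being Boolean, being saturated and satisfying (PI) are first-order properties. Each $(\mathrm L_m)$ is expressed by a set of sentences, one for each way of building a loop of degree $m$, with the objects and partial maps universally quantified.

\begin{theorem}\label{thm:nfa}
The small modal categories representable in relational presheaves are not finitely axiomatizable. Neither are those representable in a power of $\Top$, nor is any class between these two. This remains true within the class of saturated Boolean modal categories.
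\end{theorem}

\begin{proof}
Let $\sigma$ be a sentence true in all small saturated Boolean modal categories representable in a power of $\Top$. By Theorem~\ref{thm:GM2} and Lemma~\ref{lem:compare}, $\sigma$ follows from the axioms of saturated Boolean modal categories, (PI), and the $(\mathrm L_m)$. By compactness, there is $n\geq3$ such that only the $(\mathrm L_m)$ with $m<n$ are needed. Then $\sigma$ holds in $\E_n$, which has no representation in relational presheaves.
\end{proof}

\section{Kripke Frames and Preorders}\label{sec:frames}

One might expect smaller semantic categories to require even more complicated axioms. For $\Kr$ and $\POr$ the opposite happens. In this section $\E$ is small and Boolean, so its internal language has negation and universal quantifiers, and these are preserved by models and modal functors.

\begin{theorem}\label{thm:kr}
$\E$ has a representation in a power of $\Kr$ iff it satisfies {\rm(PI)} and $S\leq\Diamond S$ for all $S\in\Sub(1)$.
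\end{theorem}

\begin{proof}
Both conditions clearly hold in $\Kr$. Conversely, assume that they hold in $\E$. The second one says that the empty set of pairs, from a model to itself, is compatible.

Let $P$ be a compatible set of pairs from $M$ to $M$, and let $a\models\Diamond S$. We look for an element $b\models S$, in an elementary extension of $M$, such that $P\cup\{(a,b)\}$ is compatible. Thus we need $(b,\bar d)\not\models T$ whenever $(\bar c,\bar d)$ is a list from $P$ and $(a,\bar c)\not\models\Diamond T$. Finitely many of these requirements reduce to a single one: concatenate the lists and take the join of the pulled back subobjects. The hypothesis $(a,\bar c)\not\models\Diamond T$ persists, by continuity and preservation of joins.

If no $b\models S$ in $M$ meets this single requirement, then $\bar d$ satisfies
\[V(y):=\forall x\,(S(x)\to T(x,y)).\]
Hence $\bar c\models\Diamond V$. Since $S\times V\leq T$, (PI) gives $(a,\bar c)\models\Diamond T$, a contradiction. So $b$ exists, by compactness.

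Iterate this step along an elementary chain, taking unions at limits. Starting from any model, we reach an elementary extension $M$ and a compatible set $P$ in which every $a\models\Diamond S$ is paired with some $b\models S$. Do this for a set of models separating subobjects, and give each resulting $M$ the single edge $\langle P\rangle:M\to M$. For this graph $\G$, the category $\Rel^\G$ is a power of $\Kr$, and Theorem~\ref{thm:GM1} applies.
\end{proof}

For preorders we use the following axiom, written in the internal language with a free variable $a$ of sort $X$. Here $S\in\Sub(X)$ and $T\in\Sub(X\times Z)$.
\begin{equation}
(\Diamond S)(a)\ \leq\ \exists b\,\bigl(S(b)\wedge\forall z\,(T(b,z)\to(\Diamond T)(a,z))\bigr).\tag{Al}
\end{equation}
It is a definable form of the Alexandroff property, which says that any intersection of neighbourhoods of a point is a neighbourhood.

\begin{theorem}\label{thm:por}
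$\E$ has a representation in a power of $\POr$ iff it satisfies {\rm(S4)} and {\rm(Al)}.
\end{theorem}

\begin{proof}
In a preorder, any $b\in S$ with $a\leq b$ witnesses (Al), because $(a,z)\leq(b,z)$ for all $z$. This proves necessity.

Conversely, let $M$ be an $\omega$-saturated model. For $a,b\in M(X)$, write $a\preceq b$ if
\[(b,z)\models T\ \text{ implies }\ (a,z)\models\Diamond T\]
for all $Z$, all $T\in\Sub(X\times Z)$ and all $z\in M(Z)$. By (S4), this is a preorder. It is closed under products. Indeed, if $a\preceq b$, $a'\preceq b'$ and $(b,b',z)\models T$, then $(a,b',z)\models\Diamond T$, and so $(a,a',z)\models\Diamond\Diamond T=\Diamond T$. Taking $Z=1$, we see that $\preceq$ is compatible. The modal transformation $\langle\preceq\rangle$ is reflexive and closed under products, so it is contained in $\preceq$. Thus $\preceq$ is itself a modal transformation $M\to M$.

Let $a\models\Diamond S$. We need $b\models S$ with $a\preceq b$. By saturation, it suffices to find $b\models S$ meeting the defining condition for finitely many $T_i\in\Sub(X\times Z_i)$. Discard those $i$ for which $(a,z)\models\Diamond T_i$ for all $z$, since they impose no condition. For each remaining $i$, choose $z_i^0$ with $(a,z_i^0)\not\models\Diamond T_i$. Let $b$ be given by (Al) for $Z=\prod_iZ_i$ and $T=\bigvee_i\pi_i^*T_i$, where $\pi_i:X\times Z\to X\times Z_i$ is the projection.

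Suppose that $(b,z_i)\models T_i$. Let $\bar z$ have $z_i$ in position $i$ and $z_j^0$ in each other position $j$. Then $(b,\bar z)\models T$, so $(a,\bar z)$ satisfies $\Diamond T\leq\bigvee_j\pi_j^*\Diamond T_j$. By the choice of the $z_j^0$, this forces $(a,z_i)\models\Diamond T_i$, as required.

Now apply Theorem~\ref{thm:GM1} to a set of $\omega$-saturated models separating subobjects, each with the single edge $\preceq$. The evaluation functor takes its values in a power of $\POr$.
\end{proof}

\section{Quotients}\label{sec:quot}

We return to an arbitrary small modal category $\E$. Following \cite[\S 6]{GM1}, call a surjection $q:X\to Y$ a \emph{quotient} if
\[\Diamond S\leq\exists_{q\times1_Z}\Diamond(q\times1_Z)^*S\qquad\text{for all $Z$ and all }S\in\Sub(Y\times Z).\]
The regular epimorphisms of $\Rel^\G$ are the arrows that are onto both on elements and on related pairs.

\begin{theorem}\label{thm:quot}
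Every small modal category has a representation in some $\Rel^\G$ which sends all quotients to regular epimorphisms.
\end{theorem}

As in the Boolean proof in \cite{GM1}, we lift a related pair one component at a time, using saturation for the first component. The difference is that we do not keep the target model fixed. We replace it at each step, letting the positive type of its elements grow.

Let $\kappa$ be an infinite cardinal bounding the number of arrows of $\E$, and fix a $\kappa^+$-saturated model $M$. Consider a family $\bar a=(a_i)_{i\in I}$ with $a_i\in M(X_i)$. A \emph{formula} is a pair $(J,S)$, where $J\subseteq I$ is finite and $S$ is a subobject of $X_J=\prod_{i\in J}X_i$. It \emph{implies} $(K,T)$ if $K\subseteq J$ and $S$ lies below the pullback of $T$. For a family $\bar b$ of the same sorts in any model, let $\tp(\bar b)$ be the set of formulas that it satisfies. We say that $\bar b$ is \emph{compatible with} $\bar a$ if $\bar a_J\models\Diamond S$ for all $(J,S)\in\tp(\bar b)$. Equivalently, the set of pairs $(a_i,b_i)$ is compatible.

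\begin{lemma}\label{lem:realize}
Let $\Sigma$ be a set of formulas in which every index occurs, and such that any finitely many members are implied by a single member. If $\bar a_J\models\Diamond S$ for all $(J,S)\in\Sigma$, then $\Sigma$ is satisfied by a family compatible with $\bar a$.
\end{lemma}

\begin{proof}
We must satisfy $\Sigma$ and falsify every $(K,T)$ with $\bar a_K\not\models\Diamond T$. Take finitely many of these requirements. Choose $(J,S)\in\Sigma$ implying the positive ones, with $J$ containing all the indices involved. Let $T'$ be the join of the pullbacks to $X_J$ of the subobjects to be falsified. By continuity, $\bar a_J\not\models\Diamond T'$, so $S\not\leq T'$. Hence some element of some model satisfies $S$ and not $T'$. We conclude by compactness.
\end{proof}

\begin{lemma}\label{lem:lift}
Suppose that $|I|\leq\kappa$ and that $\bar b$ is compatible with $\bar a$. Let $f:X_J\pto Y$ be defined at $\bar a_J$ and $\bar b_J$, and let $q:X\to Y$ be a quotient. Then there are $u\in M(X)$ and a family $(v,\bar b')$ compatible with $(u,\bar a)$ such that
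\[\tp(\bar b)\subseteq\tp(\bar b'),\qquad q(u)=f(\bar a_J),\qquad q(v)=f(\bar b'_J).\]
\end{lemma}

\begin{proof}
For $(K,B)\in\tp(\bar b)$ with $K\supseteq J$, let $B^+\in\Sub(Y\times X_K)$ be defined by `$y=f(x_J)$ and $B(x_K)$'. Put $B^q=(q\times1)^*B^+$. By Lemma~\ref{lem:gen}, a modal transformation relates $(f(\bar a_J),\bar a_K)$ to $(f(\bar b_J),\bar b_K)$. The latter satisfies $B^+$, so the former satisfies $\Diamond B^+\leq\exists_{q\times1}\Diamond B^q$. Hence some $u\in M(X)$ has
\[q(u)=f(\bar a_J)\qquad\text{and}\qquad(u,\bar a_K)\models\Diamond B^q.\]
If $(K',B')$ implies $(K,B)$, then by continuity an element $u$ that works for $B'$ also works for $B$. These conditions on $u$ are therefore finitely satisfiable. They involve at most $\kappa$ parameters, so by saturation one $u$ works for all $B$. Now apply Lemma~\ref{lem:realize} to the family $(u,\bar a)$ and the set of formulas $B^q$.
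\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quot}]
Let $a\models\Diamond S$ in $M$. We construct a $\kappa^+$-saturated model $N$ and a modal transformation $R:M\to N$ relating $a$ to an element of $S$, such that every quotient $q:X\to Y$ maps $R_X$ onto $R_Y$.

Start with the one-element family $a$ and a compatible $b\models S$, given by Lemma~\ref{lem:realize}. We build a chain of compatible pairs of families $(\bar a^\xi,\bar b^\xi)$, along which $\bar a^\xi$ and $\tp(\bar b^\xi)$ increase. At a successor stage we apply Lemma~\ref{lem:lift}. At a limit stage we take the union $\bar a$ of the earlier $\bar a^\xi$, and a family $\bar b$ whose type is \emph{exactly} $\Sigma=\bigcup_\xi\tp(\bar b^\xi)$. Such a family exists by compactness, because any finitely many formulas in $\Sigma$ and negations of formulas outside $\Sigma$ are satisfied by some $\bar b^\xi$. It is clearly compatible with $\bar a$.

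Call a triple $(J,f,q)$ as in Lemma~\ref{lem:lift} a \emph{task}. A task remains a task at later stages, and once treated it remains so, because `$f$ is defined at $x_J$' and `$q(x_i)=f(x_J)$' are formulas. We run $\omega$ rounds, each treating all the tasks present at its beginning. There are at most $\kappa$ of these, so the index set never has more than $\kappa$ elements. At the final limit, every task was already a task at an earlier stage, and so has been treated.

Let $N$ be a $\kappa^+$-saturated elementary extension of the model containing the final $\bar b$, and let $R$ be generated by the pairs $(a_i,b_i)$. By Lemma~\ref{lem:gen}, every pair in $R_Y$ has the form $(f(\bar a_J),f(\bar b_J))$. It therefore lifts to $R_X$ along every quotient $q:X\to Y$.

Finally, start with a set of $\kappa^+$-saturated models separating subobjects. Add such an edge $R:M\to N$ for every vertex $M$ and every $a\models\Diamond S$ in $M$, and repeat $\omega$ times. The resulting graph satisfies the hypotheses of Theorem~\ref{thm:GM1}, and evaluation sends quotients to regular epimorphisms.
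\end{proof}

\section{Conclusion and Further Developments}\label{sec:concl}

For Boolean modal categories, the representation problem now has an answer for each of the semantic examples of \cite[\S 3]{GM1}. The first two rows below hold without the Boolean hypothesis.

\begin{center}
\begin{tabular}{llll}
Target & Axioms & Finitely many suffice & Reference\\ \hline
some $\Rel^\G$ & none & yes & \cite{GM1}\\
some $\Rel^\C$ & (LC) & no & \ref{thm:main}, \ref{thm:nfa}\\
a power of $\Top$ & (LC), (PI) & no & \cite{GM2}, \ref{thm:nfa}\\
a power of $\Kr$ & (PI), $S\leq\Diamond S$ on $1$ & yes & \ref{thm:kr}\\
a power of $\POr$ & (S4), (Al) & yes & \ref{thm:por}
\end{tabular}
\end{center}

Two questions are not settled here.
\begin{enumerate}[1.]
\item The proofs in Section~\ref{sec:frames} use universal quantifiers. We do not have explicit axioms for the non-Boolean modal categories representable in powers of $\Kr$, $\POr$ or $\Top$. In the last case, Theorem~\ref{thm:nfa} shows that infinitely many will be needed.
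\item We have not combined Theorems~\ref{thm:main} and~\ref{thm:quot}. A composite of relations that lift along quotients need not lift, so representing quotients in relational presheaves may require axioms beyond (LC).
\end{enumerate}

\end{document}
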